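\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}
\title{Time-optimal atom-molecule Rabi oscillations at arbitrary coupling strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two atoms at a lattice site oscillate into a molecular state with nearly full amplitude if the resonant Rabi frequency $\Omega$ is far below the trap frequency $\omega$. We remove this restriction by shaping the magnetic field. In the zero-range two-channel model with all trap levels included, we prove that the best conversion probability at a given duration is determined by a convex minimization. For vanishing background scattering length, the oscillation amplitude can be brought arbitrarily close to unity at every coupling strength. The highest frequency at which this is possible is $\Omega(1-C\Omega^2/\omega^2+\dots)$ at weak coupling, where $C\approx0.21$ is given by an explicit series. This frequency locks to the trap frequency at a finite coupling and equals $\omega$ for all $\Omega\ge4\omega$.
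\end{abstract}

\maketitle

Coherent conversion of atom pairs into molecules has uses that range from state preparation in optical lattices to searches for a variation of fundamental constants \cite{koehler,chin}. Early experiments in bulk gases \cite{donley,thompson} had to contend with a continuum of atomic states. Syassen {\em et al.}\ \cite{syassen} made the spectrum discrete by confining each pair to one lattice site, and they observed Rabi oscillations of nearly full amplitude. Their scheme requires a resonant Rabi frequency $\Omega$ far below the trap frequency $\omega$, because otherwise the molecule populates excited trap levels. Oscillations were later driven optically in a condensate \cite{yan} and in tweezers \cite{he,yu}, and recent theory for the Mott regime keeps one motional state per species \cite{lewis}. The stationary two-channel problem in a trap has been solved at any coupling \cite{dickerscheid,diener,schneider}, but less is known about its control. The closest results that we know of are approximate shortcuts for interaction ramps \cite{fogarty}, local controllability for a one-dimensional contact interaction \cite{mantile}, and the numerical finding that the speed of a two-atom gate is limited by either the coupling or the trap motion \cite{goerz}. None of these determines how fast a complete conversion can be.

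Here we address this question theoretically, with the magnetic field $B(t)$ as the only control. We show that the optimization over all fields reduces exactly to a convex problem. From it we find that oscillations of unit amplitude exist at every value of $\Omega/\omega$. We then derive their highest frequency, with the exact leading correction at weak coupling and with the exact value at strong coupling.

We consider two atoms of mass $m$ in an isotropic harmonic well and neglect tunneling and molecular decay. We set $\hbar=2\omega=1$ and write the interatomic distance as $xa_{ho}/\sqrt2$, where $a_{ho}=\sqrt{\hbar/m\omega}$. The radial entrance-channel wave function $u(x,t)$ and the closed-channel amplitude $b(t)$ obey the zero-range equations
\begin{gather}
i\partial_tu=hu,\qquad u(0,t)+\alpha u'(0,t)=-\kappa b,\label{open}\\
i\dot b=\nu(t)\,b+\kappa u'(0,t),\label{closed}
\end{gather}
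with $h=-\partial_x^2+x^2/16-E_a$. Here $\alpha=\sqrt2a_{bg}/a_{ho}$ contains the background scattering length, and the real detuning $\nu$ is linear in $B$. The pair starts with $b=0$ in the lowest trap level $u_0$, which has energy $E_a$. The constant $\kappa$ is fixed by the coupling of that level,
\begin{equation}
g=\kappa u_0'(0)=\Omega/4\omega ,
\end{equation}
where $\Omega$ is the quantity $\Omega_{\rm res}$ of Ref.~\cite{syassen}.

Let $P_*(T)$ be the supremum of $|b(T)|^2$ over all integrable $\nu(t)$. We call conversion complete if $P_*(T)=1$, so that the error can be made arbitrarily small at fixed duration. The infimum of such durations is denoted by $T_*$. The Hamiltonian is real, so a pulse played backward dissociates the molecule into $u_0$ with the same accuracy. Alternating the two pulses gives any desired number of cycles, with errors that at most add up. The highest frequency of unit-amplitude oscillations is therefore $\Omega_{\max}=\pi/T_*$.

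Our first result eliminates Eq.~(\ref{closed}). Replace $b$ in Eq.~(\ref{open}) by an arbitrary complex function $\beta(t)$. We call the pair $(\beta,u)$ admissible if $u$ starts from $u_0$, is continuous in norm, and satisfies
\begin{equation}
|\beta(t)|^2+\|u(t)\|^2\le1\label{adm}
\end{equation}
at all times. For every $\Omega$, $a_{bg}$, and $T$, we prove in Appendix~A that
\begin{equation}
P_*(T)=1-\inf_{\rm admissible}\|u(T)\|^2 .\label{convex}
\end{equation}
As $u$ is affine in $\beta$, this is a convex problem, and every local optimum is global.

Physical solutions obey Eq.~(\ref{adm}) with equality. The inequality is allowed because surplus probability can be stored in molecular sidebands far below threshold, which cannot dissociate. The field that does this is
\begin{equation}
\nu(t)=-K\,\frac{1-|w(t)|^2}{|w(t)+e^{iKt}|^2}+O(K^{1/2}),\label{field}
\end{equation}
where $K$ is large and $w\approx\beta/\sqrt{1-\|u\|^2}$. The correction terms are needed and are given in Appendix~A. Equation~(\ref{field}) describes a train of Lorentzian dips of area $2\pi$. That such pulses have a one-sided spectrum is known from electron transport \cite{levitov}, and convexification by fast modulation is a classical idea in control theory \cite{warga}. The suppression of drive-induced loss at Feshbach resonances was studied in Refs.~\cite{sykes,guthmann}.

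For the remaining results we set $a_{bg}=0$. With $f=ig\beta$, the amplitudes of the $s$-wave trap levels $n\ge0$ obey
\begin{equation}
\dot a_n=-ina_n-\sqrt{c_n}\,f,\qquad
c_n=\frac{\Gamma(n+3/2)}{n!\,\Gamma(3/2)},\label{modes}
\end{equation}
with $a_n(0)=\delta_{n0}$, and Eq.~(\ref{adm}) becomes
\begin{equation}
|f|^2\le g^2(1-|a_0|^2-L),\qquad L=\sum_{n\ge1}|a_n|^2 .\label{admf}
\end{equation}
Appendix~B shows that, in physical units,
\begin{equation}
\max\left(\frac\pi\Omega,\frac\pi\omega\right)\le T_*\le
\frac\pi\omega+\pi\sqrt{\frac1{\Omega^2}+\frac1{\omega^2}}\;.\label{bounds}
\end{equation}
Complete conversion in finite time is thus possible at every coupling. The bound $\pi/\Omega$ is that of Mandelstam and Tamm \cite{mandelstam}. The bound $\pi/\omega$ follows from a moment argument, and minimal times of this kind are familiar from linear control of the oscillator \cite{prouff}. The next two results show how closely the magnetic field alone can approach these bounds.

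At weak coupling, the excited levels follow the molecular amplitude adiabatically. To leading order, a rectangular $\pi$ pulse leaves them with a population $g^2\sum_{n\ge1}c_n/n^2\approx3.46\,g^2$. This leakage can be removed entirely. A weak phase modulation of $\beta$ at the frequencies $2n\omega$ gives each level a second amplitude, which cancels the first at the end of the pulse. A quadrature component is used for a similar purpose in superconducting qubits \cite{motzoi}. In Appendix~C we find the least possible cost of the cancellation. For $\Omega/\omega\to0$,
\begin{gather}
\Omega_{\max}=\Omega\left[1-C\,\frac{\Omega^2}{\omega^2}
+o\!\left(\frac{\Omega^2}{\omega^2}\right)\right],\label{weak}\\
C=\frac1{32}\sum_{n\ge1}\frac{c_n}{n^2}
\left[1+\frac{\tan(\pi\mu_n/2)}{\pi\mu_n/2}\right]\approx0.21,\label{C}
\end{gather}
where $\mu_n=\sqrt{1-c_n/2}$ is imaginary for $n\ge3$. The first term in the bracket of Eq.~(\ref{C}) comes from the adiabatic population of the excited levels. The second is the price for emptying them.

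At strong coupling, the conversion is best pictured in position space. Continue the oscillator to $x<0$ and regard that half-line as the molecule. After half a trap period the wave function has been mirrored, so that nothing remains at $x>0$. Extending the domain in this way is a standard device in boundary control \cite{russell}. By itself it violates Eq.~(\ref{adm}) at early times, however large $\Omega$ is. In Appendix~D we repair this by adding an evanescent wave that vanishes at both ends of the pulse. The outcome is
\begin{equation}
\Omega_{\max}=\omega\qquad\text{for all }\Omega\ge4\omega .\label{strong}
\end{equation}
According to Eq.~(\ref{admf}), $\Omega_{\max}$ is a nondecreasing function of $\Omega$. Hence, it locks to $\omega$ at a critical coupling between $\omega$ and $4\omega$.

For comparison, Ref.~\cite{syassen} had $\Omega=2\pi\times3.2$~kHz and $\omega\approx2\pi\times26$~kHz. For these values, a leakage of about 0.3\% per pulse can be eliminated by lowering the frequency by about 0.3\%. With a sufficiently broad resonance, the model allows unit amplitude at eight times the observed frequency in the same lattice.

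These statements are exact within the model, with no limit on the amplitude or bandwidth of the field. The error of our construction vanishes only for $K\to\infty$. In an experiment, the range of the interaction will limit $K$, and anharmonicity and decay will add errors that we have not quantified. We also have no closed form for $\Omega_{\max}$ at intermediate coupling or for $a_{bg}\neq0$, where it is characterized by Eq.~(\ref{convex}).

In conclusion, the condition $\Omega\ll\omega$ is not necessary for atom-molecule Rabi oscillations of unit amplitude. Their highest frequency follows Eq.~(\ref{weak}) for narrow resonances and equals the trap frequency once the coupling matrix element reaches the level spacing $2\hbar\omega$.

Equation~(\ref{convex}) provides an absolute benchmark for pulses that are designed under technical constraints. An extension to anharmonic wells, where the center-of-mass motion takes part, would be a natural next step.

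\subsection{Appendix A:\\ Magnetic Field for a Prescribed Trajectory}

Every physical solution is admissible with $\beta=b$. To prove Eq.~(\ref{convex}), it therefore suffices to approximate a given admissible $u$ by a physical one. We continue $(\beta,u)$ to $t<0$ by $(0,u_0)$ and average it over small delays with a smooth probability density. The result is admissible by convexity and is uniformly close to the original $u$. We may thus assume that the pair is smooth in $t$, with $\beta=0$ near $t=0$. Then $S(t)=\kappa u'(0,t)$ is smooth, and Eq.~(\ref{open}) gives
\begin{equation}
\partial_t\|u\|^2=-2\,\im(\beta^*S).\label{flux}
\end{equation}

Fix $\eta>0$ and set $R^2=1+\eta-\|u\|^2$ and $w=\beta/R$, so that $|w|<1$. We treat $\theta=Kt$ as a separate variable. The function
\begin{equation}
Y_0=R\,\frac{w+e^{i\theta}}{1+w^*e^{i\theta}}
\end{equation}
has modulus $R$ and mean $\beta$, and it contains only harmonics $e^{ij\theta}$ with $j\ge0$. Our trial closed-channel amplitude is $Z=Y_0e^{\phi_1+\phi_2}$, where $\phi_1$ and $\phi_2$ contain only $j\ge1$. Hence, $Z=\beta+\sum_{j\ge1}Z_j(t)e^{ij\theta}$.

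Let $G_j$ be the decaying solution of $(h+jK)G_j=0$ with $G_j(0)+\alpha G_j'(0)=-\kappa$. It is a real parabolic cylinder function with decay length $(jK)^{-1/2}$ for large $K$. Thus $\|G_j\|=O[(jK)^{-1/4}]$ and $\sigma_j=\kappa G_j'(0)=O[(jK)^{1/2}]$. The function $U=u+\sum_jZ_je^{ij\theta}G_j$ satisfies the boundary condition with $b=Z$ exactly. It satisfies $i\partial_tU=hU$ up to the residual $i\sum_j\dot Z_je^{ij\theta}G_j$, which has norm $O(K^{-1/4})$.

We write $\sigma Z=\sum_j\sigma_jZ_je^{ij\theta}$ and choose
\begin{equation}
\nu=\re\frac{i(\partial_t+K\partial_\theta)Z-S-\sigma Z}{Z},
\end{equation}
whose leading term is Eq.~(\ref{field}). Then Eq.~(\ref{closed}) holds up to a residual of modulus $|{\cal E}[Z]/Z|$, where
\begin{equation}
{\cal E}[Z]=\tfrac12(\partial_t+K\partial_\theta)|Z|^2-\im[Z^*(S+\sigma Z)].
\end{equation}

We first determine $\phi_1=O(K^{-1/2})$ from
\begin{equation}
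KR^2\,\partial_\theta\re\phi_1=\im(Y_0^*\sigma Y_0).
\end{equation}
This is solvable because the $\sigma_j$ are real, so that the right-hand side has zero mean over $\theta$. For $Y_1=Y_0e^{\phi_1}$, the terms of order $K^{1/2}$ cancel and ${\cal E}[Y_1]=O(1)$. Its mean is
\[
\langle{\cal E}[Y_1]\rangle=R\dot R-\im(\beta^*S)+O(K^{-1/2}),
\]
and the first two terms cancel by Eq.~(\ref{flux}). Next, we determine $\phi_2=O(K^{-1})$ from
\begin{equation}
KR^2\,\partial_\theta\re\phi_2=\langle{\cal E}[Y_1]\rangle-{\cal E}[Y_1].
\end{equation}
This leaves ${\cal E}[Z]=O(K^{-1/2})$. These estimates also hold for all derivatives in $t$ and $\theta$, so that the sums over $j$ converge uniformly.

Initially, $(Z,U)$ differs from $(0,u_0)$ by $\sqrt\eta+O(K^{-1/4})$ in norm. By unitarity, the difference from the exact solution grows at most by the time integral of the residuals. The exact entrance-channel wave function thus stays within $\sqrt\eta+O(K^{-1/4})$ of $u$. Letting $K\to\infty$ and then $\eta\to0$ proves Eq.~(\ref{convex}).

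\subsection{Appendix B:\\ Bounds for Arbitrary Coupling}

Equations~(\ref{modes}) and (\ref{admf}) give $|\dot a_0|\le g\sqrt{1-|a_0|^2}$ and hence $T_*\ge\pi/2g$, which is $\pi/\Omega$ in physical units. Next, any polynomial $Q(t)=\sum_{n\ge0}Q_ne^{int}$ satisfies
\begin{equation}
\sum_n\frac{Q_ne^{inT}a_n(T)}{\sqrt{c_n}}-Q_0=[Qa_0]_0^T-\int_0^T\!\dot Qa_0\,dt .
\end{equation}
For $T<2\pi$, Runge's theorem provides polynomials $q(z)$ that approximate $1/z$ uniformly near the arc $z=e^{it}$, $0\le t\le T$. Choosing $Q=1-zq(z)$, we have $Q_0=1$ and can achieve $|Q(0)|+|Q(T)|+\int|\dot Q|dt\le1/2$. As $|a_0|\le1\le c_n$, it follows that $\|u(T)\|^{-2}\le4\sum|Q_n|^2$ for every admissible pulse. Hence, $T_*\ge2\pi$, which is $\pi/\omega$.

For the upper bound, let $g_1^{-2}=g^{-2}+16$. Set $f_1(t)=g_1\sin g_1t$ on $[0,\pi/2g_1]$ and zero elsewhere, and let $f$ be the mean of $f_1$ over $[t-2\pi,t]$. Then $a_0$ is the same mean of $1-\int_0^tf_1$, so that $a_0^2+f^2/g_1^2\le1$ by convexity. For $n\ge1$,
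\begin{equation}
a_n(t)=\frac{i\sqrt{c_n}}{2\pi n}\int_{t-2\pi}^tf_1(t')\left[1-e^{in(t'-t)}\right]dt' .
\end{equation}
This gives $|a_n|\le2\sqrt{c_n}f/n$. Since $c_n\le3\sqrt n/2$, we have $\sum_{n\ge1}c_n/n^2<4$ and thus $L\le16f^2$. Therefore, Eq.~(\ref{admf}) holds. All amplitudes vanish at $T=2\pi+\pi/2g_1$, which completes the proof of Eq.~(\ref{bounds}).

\subsection{Appendix C:\\ Optimal Pulse at Weak Coupling}

We use the slow time $s=gt$ and the functionals
\begin{equation}
J_n[p]=\frac{\pi c_n}4+\int_0^{\pi/2}\frac{|p'|^2+c_n|p|^2/2}{\sin^2s}\,ds ,
\end{equation}
where $p(0)=0$ and $|p(\pi/2)|=1$. The Euler-Lagrange equation is solved by $p\propto\cos s\sin\mu_ns-\mu_n\sin s\cos\mu_ns$. Integration by parts shows that the minimum of the integral is $p'/p$ at $s=\pi/2$, which equals $c_n\tan(\pi\mu_n/2)/2\mu_n$. Thus $D=\sum_{n\ge1}n^{-2}\min J_n=8\pi C$, and Eq.~(\ref{weak}) is equivalent to
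\begin{equation}
gT_*=\pi/2+g^2D+o(g^2).\label{goal}
\end{equation}

We begin with the lower bound. Consider admissible pulses with $g\to0$, $\|u(T)\|\le g^3$, and $gT-\pi/2=O(g^2)$. Write $\re a_0=\cos\vartheta$, $f=g\xi\sin\vartheta$, and $\im f=g^2\chi$, with $\xi=0$ where $\sin\vartheta=0$. Then $d\vartheta/ds=\re\xi$, and Eq.~(\ref{admf}) gives $|\xi|^2\le1-L/\sin^2\vartheta$. Using $\sqrt{1-X}\le1-X/2$, we obtain
\begin{align}
gT-\frac\pi2+O(g^3)&=\int(1-\re\xi)\,ds\nonumber\\
&\ge\int\frac{g^2\chi^2+L}{2\sin^2\vartheta}\,ds .\label{deficit}
\end{align}
It follows that $\vartheta=s+O(g^2)$, that $\int|\re f-g\sin s|\,dt=O(g^2)$, and that $\chi$ is bounded in $L^2(ds)$. For fixed $n\ge1$, Eq.~(\ref{modes}) now yields
\begin{equation}
a_n=\frac{ig\sqrt{c_n}}n\left[\sin s-e^{-int}q_n(s)\right]+O(g^2),
\end{equation}
with $q_n(s)=n\int_0^se^{ins'/g}\chi\,ds'$.

Along a subsequence, each $q_n$ converges uniformly to a function $p_n$, and $q_n'$ converges weakly to $p_n'$. The final condition forces $|p_n(\pi/2)|=1$. As $\chi$ is real, it contains the harmonics $\pm n$ with equal weight. Different harmonics become orthogonal as $g\to0$, so Bessel's inequality gives
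\[
\liminf\int\frac{\chi^2\,ds}{\sin^2\vartheta}\ge\sum_n\frac2{n^2}\int\frac{|p_n'|^2\,ds}{\sin^2s}.
\]
The cross term in $|a_n|^2$ averages to zero, so that
\[
\liminf\int\frac{L\,ds}{g^2\sin^2\vartheta}\ge\sum_n\frac{c_n}{n^2}\int\left(1+\frac{|p_n|^2}{\sin^2s}\right)ds.
\]
Both steps are first taken for finitely many $n$ and away from $s=0$, and then extended by monotone convergence. Inserting them in Eq.~(\ref{deficit}) gives $\liminf(gT-\pi/2)/g^2\ge D$.

For the upper bound, we choose real smooth profiles $p_n$ that vanish near $s=0$ and equal one near and beyond $s=\pi/2$. We let finitely many of them nearly minimize $J_n$ and take all others identical. Then $\sum n^{-2}J_n[p_n]$ can be made arbitrarily close to $D$. Let $\delta>0$ be so small that all $p_n$ vanish on $[0,\delta]$. We pick a smooth function $M(s)$, independent of $g$, such that $M\ge9$ on $[0,\delta]$ and
\begin{equation}
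M\ge\delta+\sum_{n\ge1}\frac1{n^2}\left(\frac{c_n}2+\frac{p_n'^2+c_np_n^2/2}{\sin^2s}\right),
\end{equation}
with $\int_0^{\pi/2}M\,ds=\sum n^{-2}J_n[p_n]+O(\delta)$. We now set $\vartheta=s-g^2\int_0^sM\,ds'$ and define $T$ by $\vartheta(gT)=\pi/2$. Equation~(\ref{goal}) follows if conversion is complete at this $T$ for all small $g$.

The pulse is switched off by the factor $\varrho=\min[1,(T-t)/d]$ with $d=g^{7/6}$. Let $r_n=e^{inT}(1-e^{-ind})/ind$, which obeys $|r_n|\le\min(1,2/nd)$, and define
\begin{align}
\chi&=\sum_{n\ge1}\frac{2p_n'}n\,\re(r_ne^{-int}),\\
\ell&=\sum_{n\ge1}\frac{c_n}{n^2}\left|\sin s-p_nr_ne^{-int}\right|^2 .
\end{align}
Let $W$ be $(\chi^2+\ell)/2\sin^2s$ minus its mean over $t$ at fixed $s$. That mean is at most $M-\delta$, so that
\begin{equation}
2(M+W-\delta)\sin^2s\ge\chi^2+\ell .\label{slack}
\end{equation}
The pulse is $f=(F+iI)/\hat F_0$, where
\begin{align}
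F&=g\varrho\,(\vartheta'-g^2W)\sin\vartheta,\\
I&=-2\sum_{n\ge1}\psi_n(t)\,\im(\hat F_ne^{-int}).
\end{align}
Here $\hat F_n=\int_0^Te^{int}F\,dt$, and $\psi_n(t)$ is the mean of $gp_n'(gt')$ over $t-2\pi<t'<t$. Each $\psi_n$ has unit integral, and its Fourier transform vanishes at all nonzero integers. Hence, $\int f\,dt=1$ and $\int e^{int}f\,dt=0$ for $n\ge1$, so that $u(T)=0$ exactly.

It remains to check Eq.~(\ref{admf}). For $s\le\delta$, we have $W=I=0$ and $f$ increases from zero. Integration by parts gives $|a_n|\le2\sqrt{c_n}f/n$ and thus $L\le16f^2$. We show below that $\hat F_0=1+o(g^2)$, so the condition reduces to $(1-g^2M)^2(1+16g^2)\le1+o(g^2)$. This holds because $M\ge9$.

For $s\ge\delta$, we measure functions $\sum_jk_j(s)e^{ijt}$ in the norm $\sum_j(1+|j|)^{1/4}\|k_j\|_{C^2}$, which is submultiplicative up to a constant. With $\Lambda=d^{-1/4}$, the norms of $\chi$ and $W$ are $O(\Lambda)$ and $O(\Lambda^2)$, and $g\Lambda^3\to0$. We need two consequences of integration by parts.

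First, let $k$ be $\varrho$ times a smooth function of $s$ that vanishes at $s=0$. Then $\int_0^Tke^{ilt}dt$ is $O(1/g)$ for $l=0$ and $O[\min(|l|^{-1},d^{-1}l^{-2})]$ for other integers $l$. The term $W$ therefore contributes $O(g^2\Lambda^2)$ to $\sum_{n\ge1}n^{1/4}|\hat F_n|$ and $O(g^3\Lambda^2)$ to $\hat F_0$. The main term contributes $g\vartheta'(gT)r_n/in+O(g^2/n^2)$ to $\hat F_n$ and $1+O(gd)$ to $\hat F_0$. Thus $\hat F_0=1+o(g^2)$ and
\begin{equation}
\sum_{n\ge1}n^{1/4}\left|\hat F_n-\frac{gr_n}{in}\right|=O(g^2\Lambda^2).
\end{equation}
Consequently, $I-g^2\chi$ has norm $O(g^3\Lambda^2)$.

Second, consider a drive $k(t)e^{ijt}$ whose envelope has size and total variation $O(1)$. The amplitudes that it creates in the levels $n\ne-j$ have $\ell^2$ norm $O[(1+|j|)^{1/4}]$, because $\sum_{n\ne-j}c_n/(n+j)^2=O[(1+|j|)^{1/2}]$. In the level $n=-j$, the bound is larger by a factor $1/g$. Only the main term of $F$ and the resonant terms of $g^2\chi$ therefore excite the levels $n\ge1$ at order $g$, giving
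\[
a_n\simeq\frac{ig\sqrt{c_n}}n\left(\sin s-p_nr_ne^{-int}\right)
\]
with a uniform error $o(g)$ in $\ell^2$ norm. This includes the switch-off, during which both sides change by only $O(gd^{1/4})$. Hence, $L=g^2\ell+o(g^2)$. In the same way, $\re a_0=\cos\vartheta+o(g^2)$ and $\im a_0=O(g^2\Lambda)$. Finally, Eq.~(\ref{slack}) yields
\begin{align*}
|f|^2/g^2&\le\sin^2\vartheta-2g^2(M+W)\sin^2s+g^2\chi^2+o(g^2)\\
&\le1-|a_0|^2-L-2\delta g^2\sin^2s+o(g^2).
\end{align*}
For small $g$ this implies Eq.~(\ref{admf}), and Eq.~(\ref{goal}) is proved.

\subsection{Appendix D:\\ Optimal Pulse at Strong Coupling}

To prove Eq.~(\ref{strong}), we construct a pulse with $u(2\pi)=0$ and $|f|^2\le\rho$, where $\rho=1-\|u\|^2$. It is then admissible for all $g\ge1$. Let $\tau=-\cot(t/2)$ and $\lambda=\sin(t/2)$. The lens transformation \cite{niederer}
\begin{equation}
u={\cal N}\lambda^{-1/2}e^{3it/4-i\tau x^2/8}\,v(x/\lambda,\tau)
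\end{equation}
maps solutions of $i\partial_\tau v=-2\partial_y^2v$ to solutions of $i\partial_tu=hu$. We take $u=u_p+u_e$, with a propagating and an evanescent part generated by
\begin{align}
v_p&=\int_0^\infty k\,e^{-iky-2k^2(1+i\tau)}\,dk,\\
v_e&=\int_0^\infty k\,e^{-ky-2k^2(2+9i-i\tau)}\,dk .
\end{align}
The long-time form of a free wave packet shows that $u_p$ tends to a multiple of $xe^{-x^2/8}$ on $x>0$ as $t\to0$. We fix $\cal N$ so that this limit is $u_0$. As $t\to2\pi$, the packet lies in $x<0$. The norm of $u_e$ vanishes in both limits by the Riemann-Lebesgue lemma. Hence, $u$ runs from $u_0$ to zero.

The odd part of $u_p$ is stationary, so that $u_p'(0,t)=u_0'(0)/2$. Evaluating the Gaussian integrals at $x=0$ and using $u_0'(0)^2=1/(2\sqrt\pi)$ and Eq.~(\ref{flux}), we obtain
\begin{gather}
f=\varphi\,(1-\zeta),\qquad\dot\rho=\re[f^*(1+\zeta^{3/2})],\\
\varphi=\frac{(1-e^{it})^{1/2}}{2\pi},\qquad\zeta=\frac{1+i\tau}{i\tau-2-9i}.
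\end{gather}
The terms with $\zeta$ stem from $u_e$. We introduce $\theta_1=t/2$ and $\theta_2={\rm arccot}[(9-\tau)/2]$, both in $(0,\pi)$, and $\gamma=\arctan2$. Then $\arg\zeta=\theta_1+\theta_2$ and
\begin{gather}
|f|^2=\frac{45}{\pi^2\sqrt{1+\tau^2}\,[4+(9-\tau)^2]},\label{fabs}\\
\frac{\dot\rho}{|f|}=\cos\Big(\frac{\theta_1}2+\theta_2-\gamma\Big)
+|\zeta|^{3/2}\cos\Big(\theta_1+\frac{\theta_2}2+\gamma\Big).\nonumber
\end{gather}

We first treat $\tau\le0$. For $\tau\le-3$, the first cosine is at least $\cos\gamma=1/\sqrt5$, and the argument of the second is below $87^\circ$. For $-3\le\tau\le0$, the first cosine exceeds $0.70$ and $|\zeta|^{3/2}\le(10/85)^{3/4}<0.21$. In both cases, $\dot\rho\ge|f|/\sqrt5$.

Now let $X=\sqrt{1+\tau^2}$ and $V=X/(X+8)$. Differentiating Eq.~(\ref{fabs}) and using $9-\tau\ge X+8$ gives
\begin{align*}
2\frac{d|f|}{dt}&=|f|\left[-\frac\tau2+\frac{X^2(9-\tau)}{4+(9-\tau)^2}\right]\\
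&\le\frac{\sqrt{45/8}}\pi\,\sqrt{V(1-V)}\left(\frac12+V\right).
\end{align*}
The last expression is largest at $V=(1+\sqrt3)/4$, where it is below $0.42<1/\sqrt5$. Thus $d|f|^2/dt\le\dot\rho$. Both $f$ and $\rho$ start from zero, so that $|f|^2\le\rho$ for $\tau\le0$.

For $\tau\ge0$, we use $\|u\|\le\|u_p\|+\|u_e\|$. Applying Eq.~(\ref{flux}) to each part gives $d\|u_p\|^2=-\re\varphi\,dt$ and
\[
d\|u_e\|^2=\frac1{2\pi}\sqrt{\sin\theta_2}\,\cos\Big(\frac{\theta_2}2+\frac\pi4\Big)d\theta_2 .
\]
Hence, $\|u_e\|^2\le[1-\ln(1+\sqrt2)/\sqrt2]/2\pi<0.06$. Furthermore, $\|u_p\|^2$ decreases, equals $1/2$ at $\tau=0$, and is at most $(2\pi-t)^{3/2}/3\pi$. For $0\le\tau\le1$, this gives $\rho>0.09$, whereas Eq.~(\ref{fabs}) gives $|f|^2\le45/68\pi^2<0.07$. For $\tau\ge1$, we have $\|u_p\|^2<0.21$ and thus $\rho>0.5$, whereas $|f|^2\le45/20\pi^2<0.23$.

The pulse is therefore admissible throughout. Together with Eqs.~(\ref{convex}) and (\ref{bounds}), this proves Eq.~(\ref{strong}).

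\end{document}
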